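\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Eg}[equation]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\mth}{\mathcal M_{\theta}}
\newcommand{\yth}{Y_{\theta}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Cone}{Cone}

\title[Jung's theorem on the Craw--Ishii conjecture]
{A short proof of Jung's theorem on the Craw--Ishii conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

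\begin{document}

\begin{abstract}
For two infinite families of cyclic groups $G\subset\GL_3(\C)$, Jung~\cite{J}
realised each relative minimal model of $\C^3/G$ as the birational component of
a moduli space of stable $G$-constellations. We give a short proof in which a
single polynomial formula supplies the stability parameter. Both proofs use the
theorem of Craw and Ishii on abelian subgroups of $\SL_3(\C)$. In an appendix we
prove that theorem too, using shortest paths in a planar graph.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
For a finite group $G\subset\GL_3(\C)$, a \emph{$G$-constellation} is an
equivariant coherent sheaf on $\C^3$ whose sections form the regular
representation. A generic stability parameter $\theta$ determines a fine moduli
space $\mth$ of $\theta$-stable $G$-constellations. When $G$ is abelian, Craw,
Maclagan and Thomas~\cite{CMT} singled out a component $\yth$ of $\mth$, the
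\emph{birational component}, which arises from $X=\C^3/G$ by variation of GIT.

If $G\subset\SL_3(\C)$, the method of Bridgeland, King and Reid~\cite{BKR} shows
that $\mth$ is a crepant resolution of $X$. Craw and Ishii~\cite{CI} obtained all
projective crepant resolutions in this way for abelian $G$, by following derived
equivalences across walls in the space of parameters. Their result was extended to
dimer models by Ishii and Ueda~\cite{IU}, and to all finite subgroups of
$\SL_3(\C)$ by Yamagishi~\cite{Y}. Jung~\cite{J} conjectured an analogue for smooth
relative minimal models when $G\subset\GL_3(\C)$, and established the following
cases.

\begin{Thm}[Main Theorem]\label{Thm:main}
Let $a,b$ be coprime positive integers and $G$ the group of type
$\frac1r(1,a,b)$. Suppose that either
\begin{enumerate}
\item[(i)] $r=abc+a+b+1$ for an integer $c\geq1$; or
\item[(ii)] $r=abc+a-2b+1$ and $b=ad+1$ for integers $c\geq2$ and $d\geq1$, and
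$a\geq3$.
\end{enumerate}
Then for each relative minimal model $Y$ of $X=\C^3/G$ there is a generic $\theta$
such that $Y\cong\yth$ over $X$.
\end{Thm}

Here a \emph{relative minimal model} is a projective birational morphism $Y\to X$
such that $Y$ is $\Q$-factorial and terminal and $K_Y$ is nef over~$X$. The purpose
of this article is to give a simpler proof of Theorem~\ref{Thm:main}.

\subsection{Overview of the article}
The star subdivision at $v=\frac1r(1,a,b)$ has three charts $\C^3/G_k$. A
$G_k$-constellation is a periodic sequence of lines with maps between them, and $r$
consecutive lines of the sequence form a $G$-constellation. We write parameters as
polynomials in $t$ and put $[n]=1+t+\dots+t^{n-1}$. Then the parameter
\begin{equation}\label{Eqtn:theta}
\theta=(t-1)\bigl(p+C\,[a]\,[b]\,[r-a-b+1]\bigr),\qquad C\gg0,
\end{equation}
with $p$ given by the Chinese remainder theorem, makes this operation an open
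immersion of birational components for all three charts at once. We prove this in
Section~\ref{Sec:star} and deduce the main theorem in Section~\ref{Sec:main}.

The induction along a star subdivision is Jung's~\cite{J,JT}, and so is the idea of
adding a large multiple of an auxiliary parameter to a partial solution; see also
K\k{e}dzierski~\cite{Ke}. Our operation on constellations is the module counterpart
of Jung's round down functions, and restricting to an interval of degrees is a
familiar device for derived categories, as in Kawamata~\cite{Ka}. What we remove is
the theory of $G$-bricks and bricksets, with their semigroups and the description
of $\yth$ by their charts. Formula~\eqref{Eqtn:theta} also replaces the auxiliary
parameters that \cite{J} finds separately for each family.

As in \cite{J}, the Gorenstein charts are handled by the Craw--Ishii theorem. A
reader willing to quote it can stop after Section~\ref{Sec:main}.
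Appendix~\ref{Sec:CI} proves it without derived categories or wall crossing. With
the appendix, we rely only on King's construction of $\mth$, standard toric and
birational geometry, and Egerv\'ary's theorem on bipartite matchings.

\section{$G$-constellations and the birational component}

\subsection{Moduli spaces of $G$-constellations}
Let $G\subset\GL_3(\C)$ be finite and diagonal. Write $M\subset\Z^3$ for the lattice
of exponents of invariant Laurent monomials, $L\supset\Z^3$ for its dual, and
$G^\vee=\Z^3/M$ for the character group. Thus $X$ is the toric variety of
$\Cone(e_1,e_2,e_3)$ in $L$, with torus $T=\Spec\C[M]$.

A $G$-constellation amounts to a $G^\vee$-graded $\C[x_1,x_2,x_3]$-module
$F=\bigoplus F_\rho$ with all $\dim F_\rho=1$. In a family, the $F_\rho$ are line
bundles. We call the maps $x_i\colon F_\rho\to F_{\rho+e_i}$ the \emph{arrows} of
$F$. A graded submodule is the same thing as a subset $S\subset G^\vee$ which no
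nonzero arrow leaves.

\begin{Def}
A \emph{parameter} is a function $\theta\colon G^\vee\to\Q$ with sum zero. Put
$\theta(S)=\sum_{\rho\in S}\theta(\rho)$.
\begin{enumerate}
\item[(i)] $F$ is \emph{$\theta$-stable} if $\theta(S)>0$ for all its nonzero proper
submodules~$S$.
\item[(ii)] $\theta$ is \emph{generic} if $\theta(S)\neq0$ for all nonempty proper
subsets $S\subset G^\vee$.
\end{enumerate}
\end{Def}

Generic parameters are dense, and for them semistability implies stability. By
King~\cite{K}, the $\theta$-stable $G$-constellations then have a quasiprojective
fine moduli space $\mth$. The action of the invariant polynomials defines a morphism
$\mth\to X$.

\subsection{The birational component}
A constellation with no zero arrow is stable for every $\theta$. Such constellations
are classified by the scalars through which the $x^m$, $m\in M$, act, and they form
an open copy of $T$ in $\mth$. The \emph{birational component} $\yth$ is the closure
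of $T$, with its reduced structure~\cite{CMT}. For the trivial group it is $\C^3$.

\begin{Lem}\label{Lem:glue}
Let $Y\to X$ be a proper birational toric morphism. Suppose that $Y$ is covered by
invariant open sets, on each of which the identity of $T$ extends to an open
immersion into $\yth$. Then $Y\cong\yth$ over $X$.
\end{Lem}
\begin{proof}
The immersions agree on $T$, so they glue to a morphism $Y\to\yth$ over $X$. Two
points with the same image have the same local ring in $\C(T)$, so they are equal.
Hence the morphism is an open immersion. Its image is closed because $Y$ is proper
over $X$.
\end{proof}

\section{Star subdivisions and moduli descriptions}\label{Sec:star}
In this section $G$ has type $\frac1r(a_1,a_2,a_3)=\frac1r(1,a,b)$, where $a,b$ are
any coprime positive integers with $a+b\leq r$. In particular $a_i+a_k\leq r$ for
$i\neq k$. We identify $G^\vee=\Z/r$ with $\{0,\dots,r-1\}$, so that $x_i$ has degree
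$a_i$.

Let $X_v\to X$ be the star subdivision at $v=\frac1r(1,a,b)$. For $k=1,2,3$ it has a
chart $U_k$, whose cone is spanned by $v$ and the $e_i$ with $i\ne k$. Take variables
$y_0,y_1,y_2,y_3$ of degrees $-r,a_1,a_2,a_3$. The substitution
\begin{equation}\label{Eqtn:cox}
x^m=y_0^{\langle v,m\rangle}y_1^{m_1}y_2^{m_2}y_3^{m_3}\qquad(m\in M)
\end{equation}
identifies $M$ with the Laurent monomials of degree zero. Such a monomial is regular
on $U_k$ when no variable other than $y_k$ has a negative exponent. Setting $y_k=1$,
we get $U_k=\C^3/G_k$, where
\[
G_1=\{1\},\qquad G_2=\tfrac1a(-r,1,b),\qquad G_3=\tfrac1b(-r,1,a).
\]

\begin{Thm}\label{Thm:star}
Let $Y\to X_v$ be a proper birational toric morphism and $Y_k$ the preimage of $U_k$.
Suppose that for each $k$ there is a generic parameter $\theta^{(k)}$ for $G_k$ with
$Y_k\cong Y_{\theta^{(k)}}$ over $U_k$. Then $Y\cong\yth$ over $X$ for a generic
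parameter $\theta$ for $G$.
\end{Thm}

\subsection{Star subdivisions and constellations}
Let $N$ be a $G_k$-constellation. It consists of lines $N_j$, $j\in\Z/a_k$, with
commuting operators $y_i$ for $i\in\{0,1,2,3\}\setminus\{k\}$. Let $y_k$ act as the
identity. For $0\leq j<r$, call the arrow $x_i$ starting at $j$ \emph{short} if
$j+a_i<r$. Otherwise it ends at $j+a_i-r$, and we call it \emph{long}. Define
$W_k(N)$ by
\[
W_k(N)_j=N_{j\bmod a_k},\qquad
x_i=\begin{cases}y_i&\text{on short arrows,}\\ y_0y_i&\text{on long arrows.}\end{cases}
\]
Whatever the order of its factors, a monomial $x^m$ acts on $W_k(N)_j$ as
\[
y_0^{\lfloor j/r+\langle v,m\rangle\rfloor}\,y_1^{m_1}y_2^{m_2}y_3^{m_3}.
\]
So $W_k(N)$ is a $G$-constellation, and by~\eqref{Eqtn:cox} the construction induces
the identity on $T$. It applies unchanged to families.

The short arrows $x_k$ of $W_k(N)$ are identity maps. Moreover, since
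$a_i+a_k\leq r$, every arrow of $N$ occurs as an arrow of $W_k(N)$:
\begin{equation}\label{Eqtn:recover}
\begin{aligned}
y_i|_{N_j}&=\text{the short arrow $x_i$ at $j$}&&(0\leq j<a_k,\ i\neq0,k),\\
y_0|_{N_j}&=\text{the long arrow $x_k$ at $j$}&&(r-a_k\leq j<r).
\end{aligned}
\end{equation}

\subsection{Star subdivisions and stability parameters}
Identify a parameter $\theta$ with $\sum_{j=0}^{r-1}\theta(j)t^j$. Parameters for $G$
are then the multiples of $t-1$ in $\Q[t]$ of degree less than $r$, and those for
$G_k$ are the multiples of degree less than $a_k$.

\begin{Lem}\label{Lem:theta}
Given parameters $\theta^{(k)}$ for the groups $G_k$, there is a parameter $\theta$
for $G$ such that, for $k=1,2,3$,
\begin{equation}\label{Eqtn:division}
\theta=\theta^{(k)}+(t^{a_k}-1)\sum_{j=0}^{r-1-a_k}q_{k,j}\,t^j
\quad\text{with all}\quad q_{k,j}>\sum_l|\theta^{(k)}(l)|.
\end{equation}
\end{Lem}
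\begin{proof}
The polynomials $[a]$ and $[b]$ are coprime and $[1]=1$. So there is a polynomial $p$
of degree less than $a+b-2$ with $p\equiv\theta^{(k)}/(t-1)$ modulo $[a_k]$ for all
$k$. Define $\theta$ by~\eqref{Eqtn:theta}. It has degree $r-1$, and its remainder on
division by $t^{a_k}-1$ is $\theta^{(k)}$. The quotient is a polynomial independent
of $C$, plus $C$ times
\[
[a]\,[b]\,[r-a-b+1]\,/\,[a_k].
\]
This last polynomial has degree $r-1-a_k$ and is a product of polynomials $[n]$, so
all its $r-a_k$ coefficients are positive. Take $C$ large.
\end{proof}

\begin{Lem}\label{Lem:stable}
Assume~\eqref{Eqtn:division}. Then $W_k(N)$ is $\theta$-stable if and only if $N$ is
$\theta^{(k)}$-stable.
\end{Lem}
\begin{proof}
Let $S\subset\{0,\dots,r-1\}$ be a submodule of $W_k(N)$. No short arrow $x_k$ leaves
$S$, so~\eqref{Eqtn:division} gives
\[
\theta(S)=\theta^{(k)}\bigl(S\cap[0,a_k)\bigr)+\sum_{j\notin S,\ j+a_k\in S}q_{k,j}.
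\]
If the last sum is nonempty, then $\theta(S)>0$. If it is empty, then $S$ is the
preimage of a subset $S'\subset\Z/a_k$ and $\theta(S)=\theta^{(k)}(S')$.

It remains to see that a subset $S'$ is a submodule of $N$ exactly when its preimage
is a submodule of $W_k(N)$. This holds because each arrow of $W_k(N)$ is an identity
or a composite of arrows of $N$, and each arrow of $N$ appears
in~\eqref{Eqtn:recover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:star}]
Take $\theta$ from Lemma~\ref{Lem:theta}. Perturb it to a generic parameter, and
replace the $\theta^{(k)}$ by the new remainders. A small perturbation preserves the
inequalities in~\eqref{Eqtn:division} and the signs of all the numbers
$\theta^{(k)}(S')$, so it does not change $Y_{\theta^{(k)}}$.

Let $\Omega\subset\yth$ be the open set on which the short arrows $x_k$ are
invertible. By Lemma~\ref{Lem:stable}, $W_k$ defines a morphism
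$Y_{\theta^{(k)}}\to\Omega$ extending the identity of $T$. We construct its inverse.

Let $F$ be the universal family on $\Omega$, and use the short arrows $x_k$ to
identify each $F_j$ with $F_{j\bmod a_k}$. Put $N_j=F_j$ for $0\leq j<a_k$, and define
operators $y_i$ by~\eqref{Eqtn:recover}. At a point of $T$, the constellation $F$ is
in the image of $W_k$, so there the $y_i$ commute and $F=W_k(N)$. These are equalities
between maps of line bundles on the integral scheme $\Omega$, so they hold everywhere.
By Lemma~\ref{Lem:stable}, $N$ is a family of $\theta^{(k)}$-stable constellations. It
defines a morphism $\Omega\to Y_{\theta^{(k)}}$ extending the identity of $T$.

Both composites are the identity on $T$, so $Y_k\cong\Omega$. Now apply
Lemma~\ref{Lem:glue}.
\end{proof}

\begin{Eg}\label{Eg:111}
For the type $\frac1r(1,1,1)$ with $r\geq2$, all three groups $G_k$ are trivial. Hence
$X_v$ itself is a birational component $\yth$.
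\end{Eg}

\section{Main theorem}\label{Sec:main}

\subsection{Relative minimal models}
We use three standard facts about $X=\C^3/G$ for diagonal $G$. It has a toric relative
minimal model~\cite{R}. Any two relative minimal models are isomorphic in codimension
one. If $Z\to X$ is projective and birational, $Z$ is canonical and $K_Z$ is ample over
$X$, then $Z$ is the \emph{relative canonical model}, and every relative minimal model
has a crepant morphism to $Z$ over $X$. For the last two facts, see
\cite[Theorems~3.24 and~3.52]{KM}.

\begin{Lem}\label{Lem:mmp}
Let $Z\to X$ be a projective birational toric morphism, with $K_Z$ Cartier and ample
over $X$. Then every relative minimal model $Y$ of $X$ is a projective toric crepant
resolution of $Z$.
\end{Lem}
\begin{proof}
Let $Y'$ be a toric relative minimal model. The strict transform on $Y'$ of an ample
divisor of $Y$ is linearly equivalent to an invariant divisor $D$. Hence
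$Y=\Proj\bigoplus_n H^0(Y',nD)$ is toric. Gorenstein toric varieties are canonical, so
there is a crepant morphism $Y\to Z$. As $Y$ is $\Q$-factorial, terminal and
Gorenstein, each of its maximal cones lies over a lattice triangle at height one whose
only lattice points are its vertices. Such a cone is smooth.
\end{proof}

\subsection{The Gorenstein charts}
The following is proved in Appendix~\ref{Sec:CI}.

\begin{Thm}[Craw--Ishii~\cite{CI}]\label{Thm:CI}
Let $G\subset\SL_3(\C)$ be finite and diagonal, and let $Y\to\C^3/G$ be a projective
toric crepant resolution. Then $Y\cong\yth$ over $\C^3/G$ for some generic $\theta$.
\end{Thm}

We now prove Theorem~\ref{Thm:main}. In both cases $r>a+b+1$, so
Section~\ref{Sec:star} applies.

\subsection{The first case: $r=abc+a+b+1$}
Here $a$ divides $1+b-r$ and $b$ divides $1+a-r$. So every $G_k$ lies in $\SL_3(\C)$,
and $K_{X_v}$ is Cartier. The exceptional divisor $E$ of $X_v\to X$ has discrepancy
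$(1+a+b)/r-1<0$, and $-E$ is ample over $X$. Hence $K_{X_v}$ is ample over $X$. By
Lemma~\ref{Lem:mmp}, $Y$ is a projective toric crepant resolution of $X_v$. Apply
Theorem~\ref{Thm:CI} to each $Y_k\to U_k$, and then Theorem~\ref{Thm:star}.\qed

\subsection{The second case: $r=abc+a-2b+1$}
If $a=3$, then $r=ab(c-1)+a+b+1$ and we are in the first case. Assume $a\geq4$. Again
$G_3\subset\SL_3(\C)$, while $-r\equiv b\equiv1\pmod a$ shows that $G_2$ has type
$\frac1a(1,1,1)$. Let $Z\to X_v$ be the star subdivision at $v'=(e_1+v+e_3)/a$. Then
$Z$ is smooth over $U_1$ and $U_2$, and $K_Z$ is Cartier.

We check that $K_Z$ is positive on the curves given by the six interior walls. For each
wall, write the linear relation among the four generators of the two adjacent cones,
with the two generators off the wall on the left. The degree of $K_Z$ on the curve is a
positive multiple of the \emph{excess}, that is, the sum of the coefficients on the
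right minus the sum on the left~\cite{R}.
\[
\begin{array}{l|l|l}
\text{wall}&\text{relation}&\text{excess}\\ \hline
v'e_1,\ v'v,\ v'e_3& e_1+v+e_3=av'&a-3\\
ve_2& e_1+ae_2+be_3=rv& b(ac-3)\\
ve_1& e_2+bv'=(bc+1-d)v+de_1& b(c-1)\\
ve_3& e_2+v'+de_3=(bc+1-2d)v& bc-3d-1
\end{array}
\]
All the excesses are positive, so $K_Z$ is ample over $X$. By Lemma~\ref{Lem:mmp}, $Y$
is a projective toric crepant resolution of $Z$. In particular $Y$ maps to $X_v$, and
it agrees with $Z$ over $U_1$ and $U_2$. Thus $Y_1=\C^3$, Example~\ref{Eg:111} applies
to $Y_2$, and Theorem~\ref{Thm:CI} applies to $Y_3$. Theorem~\ref{Thm:star} finishes
the proof.\qed

\subsection{Discussion}
The formulas for $r$ served only to show that $Y$ dominates $X_v$ and to identify the
groups $G_k$. For $c=1$ in the second family, Jung~\cite{J} exhibits a relative minimal
model that does not dominate $X_v$. Such models lie outside Theorem~\ref{Thm:main}, and
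we make no claim about them or about the general conjecture.

\appendix
\section{An elementary proof of the Craw--Ishii theorem}\label{Sec:CI}
We reduce Theorem~\ref{Thm:CI} to finding weights on a bipartite graph whose cheapest
perfect matchings have prescribed weights, and then write such weights down.

The use of perfect matchings for toric divisors is standard for dimer models; see
\cite{IU,Bo}. Bocklandt~\cite{Bo} points out that Theorem~\ref{Thm:CI} can also be
reached through tropical curves; compare the realisation of Harnack curves by dimers
due to Kenyon and Okounkov~\cite{KO}. Our weights are modelled on Fock's theta function
formula~\cite{F}, with a minimal energy in place of the theta function and
Lemma~\ref{Lem:paths} in place of Fay's identity. The tropical limits of Fock's formula
and Fay's identity are studied by George~\cite{G}. We use no result from these works.

Let $G\subset\SL_3(\C)$ be diagonal of order $r$, so that $\one=(1,1,1)\in M$. Let
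$\Delta$ be the triangle $e_1e_2e_3$ and $V=\Delta\cap L$. The resolution $Y$ is given
by a triangulation of $\Delta$ with vertex set $V$, in which the vertices of each
triangle form a basis of $L$. We identify triangles and edges with their vertex sets.

Call $g\colon V\to\R$ \emph{strictly convex} if, for each triangle $\sigma$, the linear
function $g_\sigma$ on $\R^3$ that equals $g$ on $\sigma$ is less than $g$ on
$V\setminus\sigma$. This is an open condition on $g$. Since $Y$ is projective over $X$,
a strictly convex function exists.

\subsection{Perfect matchings}
Regard an arrow as a pair $\alpha=(\rho,i)$, of \emph{type} $i$, running from $\rho$ to
$\rho+e_i$. It lies on exactly one $3$-cycle with types in the cyclic order $1,3,2$,
which we call \emph{black}, and on exactly one with the order $1,2,3$, which we call
\emph{white}. So the arrows are the edges of a bipartite graph whose nodes are the $r$
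black and $r$ white cycles. A \emph{perfect matching} is a set $D$ containing exactly
one arrow of each of these cycles. Let $[D]\in\Delta$ be the point such that $D$ has
$r[D]_i$ arrows of type $i$.

\begin{Lem}\label{Lem:matching}
The number of arrows of $D$ on a directed path depends only on the starting point of
the path and its degree $m\in\N^3$. If $m\in M$, the number is $\langle[D],m\rangle$.
In particular $[D]\in V$.
\end{Lem}
\begin{proof}
For $i\ne j$, the paths $x_ix_j$ and $x_jx_i$ from a given vertex are completed to
$3$-cycles by the same arrow, so they meet $D$ equally often. This proves the first
claim. For $m\in M$, moving an arrow past a closed path of degree $m$ shows that the
number does not depend on the starting point either. It is therefore additive in $m$.
For $m=re_i$ it equals $r[D]_i$, by averaging over the starting points. This proves the
second claim. The last follows because $M\cap\N^3$ generates $M$.
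\end{proof}

For a real function $w$ on the arrows, put $w(D)=\sum_{\alpha\in D}w(\alpha)$ and
\[
g_w(u)=\min\{w(D)\mid[D]=u\}\qquad(u\in V).
\]

\begin{Prop}\label{Prop:weights}
If $g_w$ is finite and strictly convex for some $w$, then $Y\cong\yth$ over $X$ for
some generic $\theta$.
\end{Prop}
\begin{proof}
Let $\theta=\partial w$, the weight entering a vertex minus the weight leaving it. The
quiver is connected, so every parameter has this form. After perturbing $w$, we may
therefore assume that $w$ is rational and $\theta$ is generic. For each $u\in V$ choose
a matching $D_u$ attaining $g_w(u)$.

For each triangle or edge $\tau$ there is a function $f_\tau\geq0$ on the arrows with
\begin{equation}\label{Eqtn:f}
\partial f_\tau=\theta,\qquad f_\tau(D_u)=0\iff u\in\tau.
\end{equation}
Indeed, strict convexity gives a linear function $\mu\leq g_w$ with equality exactly on
$\tau$. Subtract $\mu(e_i)/r$ from $w$ on every arrow of type $i$. A matching $D$ now
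weighs $w(D)-\mu([D])$, and the minimum weight is zero. Egerv\'ary's theorem
\cite[Chapter~17]{S} provides numbers on the nodes of the bipartite graph, adding up to
the minimum weight of a perfect matching, such that each edge weighs at least the sum
of the numbers at its ends. Subtracting these sums gives $f_\tau\geq0$ with
$f_\tau(D_u)=g_w(u)-\mu(u)$. We have subtracted only multiples of cycles of the quiver,
so $\partial f_\tau=\theta$.

Fix a triangle $\sigma$, with chart $U_\sigma=\C^3$ and coordinates $z_u$,
$u\in\sigma$. Let the arrow $\alpha$ act by
\[
\prod_{u\in\sigma,\ \alpha\in D_u}z_u .
\]
By Lemma~\ref{Lem:matching}, this is a family of $G$-constellations on $U_\sigma$
inducing the identity on $T$. The arrows in the support of $f_\sigma$ act by $1$, so
none of them leaves a submodule $S$ of a fibre. Hence
$\theta(S)=\partial f_\sigma(S)\geq0$, and all fibres are stable by genericity.

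The support of $f_\sigma$ connects all the vertices, because $\theta$ sums to zero on
each of its components. Choose a spanning tree in it, and let $\Omega\subset\yth$ be
the open set where the arrows of the tree are invertible. Our family gives a morphism
$U_\sigma\to\Omega$. On $\Omega$ the tree identifies all the line bundles $F_\rho$, so
each arrow becomes a regular function, which pulls back to the monomial above. Let
$u\in\sigma$. By~\eqref{Eqtn:f}, $f_{\sigma\setminus\{u\}}$ is positive on some arrow
of $D_u$. That arrow lies in neither of the other two matchings, so it acts by $z_u$.
Thus the $z_u$ are regular on $\Omega$ and define an inverse $\Omega\to U_\sigma$. Now
apply Lemma~\ref{Lem:glue}.
\end{proof}

\subsection{Flows on the dual graph}
Draw $\Delta$ with $e_1,e_2,e_3$ anticlockwise, and let \emph{side $i$} be the side
opposite $e_i$. Indices are read modulo $3$. The dual graph $\Gamma$ has a node in each
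triangle, a leaf on each boundary edge, and an edge across each edge of the
triangulation. A \emph{flow} is an integral $1$-chain on $\Gamma$, and $\partial$ is the
usual boundary map.

Let an oriented edge $\varepsilon$ of $\Gamma$ have $u\in V$ on its left and $u'\in V$
on its right. A function $H\colon V\to\Z$ defines the flow $dH$ with
$(dH)_\varepsilon=H(u)-H(u')$. We regard each $m\in M$ as such a function. For
$m\in\Z^3$ put
\[
\bar m=\one\times m=(m_3-m_2,\ m_1-m_3,\ m_2-m_1).
\]
If side $i$ carries $N_i$ leaves, then for $m\in M$ the numbers $\bar m_i/N_i$ are
integers, and
\begin{equation}\label{Eqtn:boundary}
\partial\,dm=\sum_{i}\frac{\bar m_i}{N_i}\,(\text{sum of the leaves on side $i$}).
\end{equation}

Fix a strictly convex $h$, and put $\lambda_\sigma=-h_\sigma\in\R^3$. By convexity, an
edge $\varepsilon$ from a triangle $p$ to a triangle $q$ satisfies
\[
\lambda_q-\lambda_p=\ell_\varepsilon\,u'\times u\qquad\text{with }\ell_\varepsilon>0.
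\]
On the edges ending in leaves put $\ell_\varepsilon=1$, and define $\lambda$ at the
leaves by the same formula. Extend $\lambda$ linearly to $0$-chains. As $u$ and $u'$
have coordinate sum $1$, we have $(u'\times u)\cdot\bar m=\langle u-u',m\rangle$.
Fixing an orientation of each edge, we obtain
\begin{equation}\label{Eqtn:harmonic}
\sum_\varepsilon\ell_\varepsilon\,\omega_\varepsilon\,(dm)_\varepsilon
=\lambda(\partial\omega)\cdot\bar m
\end{equation}
for every flow $\omega$ and every $m\in M$.

Define the energy of a flow by
\[
Q(\omega)=\sum_\varepsilon
(\ell_\varepsilon\omega_\varepsilon^2+s_\varepsilon\omega_\varepsilon).
\]
Here the real vector $s$ is chosen off countably many hyperplanes, so that distinct
flows have distinct energies. For an integral $0$-chain $P$ of degree zero, let
$\omega(P)$ be the flow of least energy with boundary $P$, and let $E(P)$ be its
energy. By~\eqref{Eqtn:harmonic}, adding $dm$ changes the energies of all flows with
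boundary $P$ by the same amount. So for $m\in M$,
\begin{equation}\label{Eqtn:periodic}
\begin{aligned}
\omega(P+\partial\,dm)&=\omega(P)+dm,\\
E(P+\partial\,dm)&=E(P)+Q(dm)+2\lambda(P)\cdot\bar m.
\end{aligned}
\end{equation}

The next lemma is the usual augmenting path argument for flows with convex costs.

\begin{Lem}\label{Lem:paths}
Fix $P$ of degree zero. For nodes $p,q$, the flow
$\gamma(p,q)=\omega(P+q-p)-\omega(P)$ is a simple path from $p$ to $q$. If
$\gamma(p,q)$ and $\gamma(p',q')$ share a node, then
\[
E(P+q'-p)+E(P+q-p')\leq E(P+q-p)+E(P+q'-p').
\]
\end{Lem}
\begin{proof}
Put $\omega=\omega(P)$. Give each edge $\varepsilon$, in either orientation, the cost
$Q(\omega+\varepsilon)-Q(\omega)$. A simple path or cycle $\xi$ then costs
$Q(\omega+\xi)-Q(\omega)$. So simple cycles have positive cost, and going along an edge
and back costs $2\ell_\varepsilon>0$. Hence there is a cheapest walk $\gamma$ from $p$
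to $q$, and it is a simple path.

Let $\xi$ be any flow with boundary $q-p$, and orient the edges so that $\xi\geq0$.
Then $\xi$ is the sum of a directed path from $p$ to $q$ and some directed cycles. By
convexity in each coordinate, $Q(\omega+\xi)-Q(\omega)$ is at least their total cost,
and hence at least the cost of $\gamma$. Therefore $\gamma(p,q)=\gamma$, and
$E(P+q-p)-E(P)$ is the least cost of a walk from $p$ to $q$. The inequality follows by
exchanging the tails of the two paths at a common node.
\end{proof}

\subsection{Construction of the weights}
List the leaves on side $i$ as a sequence $p_i(j)$, $j\in\Z$, of period $N_i$. Define
$0$-chains $P(n)$ for $n\in\Z^3$ by
\[
P(0)=0,\qquad P(n+e_i)=P(n)+p_i(n_i).
\]
The degree of $P(n)$ is $n_1+n_2+n_3$. By~\eqref{Eqtn:boundary}, we have
$P(n+\bar m)=P(n)+\partial\,dm$ for $m\in M$.

Given an arrow $\alpha=(\rho,i)$, lift $\rho$ to $m\in\Z^3$ and put
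\[
n=\bar m-e_{i-1},\qquad n'=\bar m+e_{i+1}=n+\one-e_i .
\]
Since $\bar e_i=e_{i+1}-e_{i-1}$, the two ends of $\alpha$ give $\bar m=n+e_{i-1}$ and
$\overline{m+e_i}=n+e_{i+1}$. It follows that $n$ stays constant along a lifted black
cycle, and $n'$ along a lifted white cycle. For a triangle $\sigma$, viewed as a node
of $\Gamma$, define
\begin{align*}
\gamma_\alpha&=\omega\bigl(P(n+e_{i+1})\bigr)-\omega\bigl(P(n+e_{i-1})\bigr),\\
w_\sigma(\alpha)&=E\bigl(P(n)+\sigma\bigr)+E\bigl(P(n')-\sigma\bigr)\\
&\qquad-E\bigl(P(n+e_{i-1})\bigr)-E\bigl(P(n+e_{i+1})\bigr).
\end{align*}
Neither depends on the lift $m$, by~\eqref{Eqtn:periodic} and the equality
$P(n)+P(n')=P(n+e_{i-1})+P(n+e_{i+1})$.

\begin{proof}[Proof of Theorem~\ref{Thm:CI}]
Fix a triangle $\sigma_0$. We show that $w=w_{\sigma_0}$ satisfies the hypothesis of
Proposition~\ref{Prop:weights}.

\smallskip
\emph{Step 1: a matching $D_u$ with $[D_u]=u$ for each $u\in V$.}
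Let $\alpha$ have type $i$. By Lemma~\ref{Lem:paths}, $\gamma_\alpha$ is a simple path
from a leaf on side $i-1$ to a leaf on side $i+1$. It cuts $\Delta$ in two, with $e_i$
on its left and side $i$ on its right. Let $H_\alpha\colon V\to\{0,1\}$ be the
indicator function of the left part, so that $\gamma_\alpha=dH_\alpha$. Put
\[
D_u=\{\alpha\mid H_\alpha(u)=1\}.
\]
Along a closed directed path of arrows of degree $m\in M$, the $\gamma_\alpha$ add up
to $dm$ by~\eqref{Eqtn:periodic}. So $\sum H_\alpha$ and $\langle\,\cdot\,,m\rangle$
differ by a constant. Both equal $m_1$ at $e_1$, so they coincide. Taking $m=\one$
shows that $D_u$ is a perfect matching, and then $[D_u]=u$ by
Lemma~\ref{Lem:matching}.

\smallskip
\emph{Step 2: if $u\in\sigma$, then $D_u$ minimises $w_\sigma$ among all perfect
matchings.}
It suffices to show that $D_u$ contains a cheapest arrow of each black cycle. Let the
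cycle have vector $n$ and arrows $\alpha_1,\alpha_2,\alpha_3$, indexed by type. Write
$P=P(n)$ and $p_i=p_i(n_i)$. Up to a constant independent of $i$, the weight
$w_\sigma(\alpha_i)$ equals
\[
J_i=E(P+p_i)+E(P+p_j+p_k-\sigma),\qquad\{i,j,k\}=\{1,2,3\}.
\]
Suppose that $\alpha_i\in D_u$, and let $j,k$ be the other two indices in either order.
Apply Lemma~\ref{Lem:paths} to the chain $P+p_j$. The path
$\gamma(p_j,p_k)=\pm\gamma_{\alpha_i}$ separates the vertex $u$ of $\sigma$ from side
$i$. It therefore shares a node with $\gamma(\sigma,p_i)$, and the lemma gives
$J_i\leq J_k$.

\smallskip
\emph{Step 3: comparison of $w_\sigma$ and $w$.}
Put $\mu=2(\lambda_\sigma-\lambda_{\sigma_0})$. By~\eqref{Eqtn:periodic}, the two
expressions
\begin{gather*}
E\bigl(P(n)+\sigma\bigr)-E\bigl(P(n)+\sigma_0\bigr)-\mu\cdot n,\\
E\bigl(P(n')-\sigma\bigr)-E\bigl(P(n')-\sigma_0\bigr)+\mu\cdot n'
\end{gather*}
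do not depend on the lift. So the first depends only on the black cycle of $\alpha$,
and the second only on its white cycle. Their sum is
$w_\sigma(\alpha)-w(\alpha)+\mu\cdot(\one-e_i)$. Summing over a perfect matching $D$
gives
\[
w_\sigma(D)=w(D)+r\mu\cdot[D]+\text{a constant independent of $D$}.
\]

By Step~2, the function $g_w(u)+r\mu\cdot u$ therefore takes the same value at the
three vertices $u$ of $\sigma$. At these vertices $\lambda_\sigma\cdot u=-h(u)$. Hence
$g_w-2r(h-h_{\sigma_0})$ is constant on the vertices of every triangle, and so on all
of $V$. Thus $g_w$ differs from $2rh$ by the restriction of a linear function, and is
strictly convex.
\end{proof}

\end{document}
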